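\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}[1]{\partial/\partial #1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flat variational problems of higher order]{Flat variational problems of higher order:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doubrov and Zelenko proved that a nondegenerate scalar Lagrangian of order $n\ge3$ is equivalent to $(y^{(n)})^2\,dx$ exactly when all linearizations of its Euler--Lagrange equation define rational normal curves. The same condition characterizes the most symmetric variational ODE of order $2n$ and the most symmetric equation $z'=f(x,y,\dots,y^{(n)})$. We give an elementary proof that treats all $n\ge 3$ at once. A rescaling shows that the Lagrangian is quadratic in the highest derivative, and a count of weights then produces the trivializing transformation. The proof needs no canonical Cartan connection, no classification of the invariants of ODEs, and no formula for a Wilczynski invariant.
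\end{abstract}
\maketitle

\section{Introduction: one model for three equivalence problems}

The purpose of this paper is to give a direct proof of a theorem of B.~Doubrov and I.~Zelenko~\cite{dz}. It concerns the local classification, for $n\ge3$, of three kinds of objects:
\begin{enumerate}
\item Lagrangians $f(x,y,\dots,y^{(n)})\,dx$, up to contact transformations, constant factors and total derivatives;
\item their Euler--Lagrange equations, up to contact transformations;
\item the rank 2 distributions of the equations $z'=f(x,y,\dots,y^{(n)})$, up to diffeomorphisms.
\end{enumerate}
The three classifications coincide (Theorem~\ref{corr}). In each of them, linearization along an extremal produces a curve in a projective space of dimension $2n-1$. The main result (Theorem~\ref{main}) says that \emph{all these curves are rational normal curves if and only if the object is equivalent to the model}, which is respectively
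\[
(y^{(n)})^2\,dx,\qquad y^{(2n)}=0,\qquad z'=(y^{(n)})^2 .
\]
For ODEs that are not variational the corresponding statement is false~\cite{douwil}.

The proof in~\cite{dz}, the only one we know, has three ingredients. The first is Doubrov's criterion for an ODE to be trivializable~\cite{dou}. It is obtained by computing the canonical Cartan connection of~\cite{dkm}; see~\cite{cdt} for a later construction of such a connection. The second is a bound of I.~Anderson and G.~Thompson~\cite{at} on the weighted degree of a variational equation. These two suffice for $n\ge5$. The third consists of separate computations for $n=3$ and $n=4$: the invariant $W_4$ is written out, its partial derivatives of order up to three are evaluated, and a polynomial relation among them is exhibited.

We use none of the three. The argument has two steps. First we rescale $f$ to a function of $y^{(n)}$ alone and linearize along one extremal with a reflection symmetry. Counting poles of rational functions then shows that $f$ is quadratic in $y^{(n)}$. Next we apply the vertical differential to the linearized equation. Comparing the highest terms of the two sides shows that a certain $2\times2$ linear system is integrable, and its solutions give the required coordinates. These steps occupy Section~\ref{flat}. Sections~\ref{three} and~\ref{lin} contain the short arguments needed to pass between the three problems, so that nothing is quoted from~\cite{dz}.

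Several of the tools are classical. The recursion for symmetric powers can be found in~\cite{bmw}. Lemma~\ref{var} is the infinitesimal covariance of these operators under changes of parameter (see~\cite{diz}), and the matrices in its proof are familiar from the zero curvature form of the KdV equation. Lemma~\ref{weight} uses the symbolic notation of I.~Gel'fand and L.~Dikii~\cite{gd}. It is an instance of the hard Lefschetz property of a product of two projective spaces (see~\cite{stanley}). The second step can be read as a proof that the $GL(2)$-structure on the solution space, studied in~\cite{bryant,dt,douwil}, has neither torsion nor curvature.

We now fix the definitions. Everything is smooth and local.

\subsection{Lagrangians and their equations}
Let $x,y_0,y_1,\dots$ be the standard coordinates on the jet spaces $J^k=J^k(\R,\R)$, and let $\theta_i=dy_i-y_{i+1}\,dx$. A prime, or the symbol $\partial$, denotes the total derivative. We write $f_i$, $f_{ij},\dots$ for the partial derivatives of a function with respect to the $y_i$. A function has \emph{order $\le k$} if it depends only on $x,y_0,\dots,y_k$. Throughout,
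\[
n\ge3,\qquad m=2n-1 .
\]

A Lagrangian is a form $L=f\,dx$ with $f$ of order $n$ and $f_{nn}\ne0$. Two Lagrangians $L$, $\bar L$ are \emph{equivalent} if
\begin{equation}\label{equiv}
\Phi^*\bar L\equiv\alpha L+\mu'\,dx \pmod{\theta_0,\theta_1,\dots}
\end{equation}
for a prolonged contact transformation $\Phi$, a constant $\alpha\ne0$ and a function $\mu$.

The Euler--Lagrange expression $\sum_i(-\partial)^if_i$ has the form $(-1)^nf_{nn}(y_{m+1}-F)$. The equation $\E=\{y_{m+1}=F\}$ is a manifold with coordinates $x,y_0,\dots,y_m$, and $\partial$ is a vector field on it. The linearization of $\E$ along a solution is $\ell u=0$, where
\begin{equation}\label{jac}
\ell=\sum_{i,j=0}^n(-1)^{n+i}\partial^if_{ij}\,\partial^j
=f_{nn}\Bigl(\partial^{m+1}-\sum_{i=0}^mF_i\,\partial^i\Bigr)
\end{equation}
is the \emph{Jacobi operator}. Comparing the coefficients of $\partial^m$ gives
\begin{equation}\label{Fm}
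F_m=-nf_{nn}'/f_{nn}.
\end{equation}

\subsection{Rank 2 distributions}
The distribution $D$ of $L$ lives on $J^n\times\R$ and is the common kernel of $\theta_0,\dots,\theta_{n-1}$ and $dz-f\,dx$. It is bracket generating, and it is spanned by $\dd{y_n}$ and
\[
X=\dd x+\textstyle\sum_{i<n}y_{i+1}\,\dd{y_i}+f\,\dd z .
\]
Put $D^2=D+[D,D]$ and $D^3=D^2+[D,D^2]$. Since $f_{nn}\neq0$,
\[
D^2=D+\langle\dd{y_{n-1}}+f_n\,\dd z\rangle,\qquad
D^3=D+\langle\dd{y_{n-1}},\ \dd{y_{n-2}},\ \dd z\rangle .
\]
By~\cite{dz2}, the symmetry algebra of such a distribution has dimension at most $2n+5$, with equality exactly for those equivalent to $z'=(y^{(n)})^2$. This is why the models are called maximally symmetric. The proofs below do not use this fact.

\subsection{Curves in projective spaces}\label{curves}
A basis $u_0,\dots,u_m$ of solutions of a linear ODE of order $m+1$ defines a projective curve $x\mapsto[u_0(x):\dots:u_m(x)]$. We call the equation \emph{flat} if this is an arc of a rational normal curve. This means that locally the solution space is $\lambda\cdot\langle1,t,\dots,t^m\rangle$ for some functions $\lambda$, $t$ with $\lambda\ne0$ and $t'\ne0$.

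We use two classical facts about the Wilczynski invariants $W_3,\dots,W_{m+1}$ of the curve~\cite{wil}. They all vanish if and only if the equation is flat. Those of odd index vanish if the equation is formally self-adjoint. The \emph{generalized Wilczynski invariants} of $\E$ are the invariants of its linearizations~\cite{dou,douwil}.

We say that $L$ is \emph{flat} if $\ell u=0$ is flat along every solution. Since $\ell$ is self-adjoint, this is equivalent to $W_4=W_6=\dots=W_{2n}=0$. The curve of a solution $\Gamma$ is traced by $\theta_0$ in the projectivized cotangent space of the solution space at $\Gamma$. Contact transformations preserve $\theta_0$ up to a factor, so flatness is a contact invariant property of $\E$.

\section{Lagrangians, equations and distributions}\label{three}

The equivalence of (a) and (b) below is due to M.~Jur\'a\v s~\cite{juras}, after the work of M.~Fels~\cite{fels} on $n=2$. The equivalence of (a) and (c) is from~\cite{dz}, and for it we follow the idea used there.

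\begin{thm}\label{corr}
For two Lagrangians $L=f\,dx$ and $\bar L=\bar f\,dx$ of order $n\ge3$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L$ and $\bar L$ are equivalent;
\item[(b)] their Euler--Lagrange equations are contact equivalent;
\item[(c)] their distributions are equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Modulo contact forms, a contact transformation takes a Lagrangian of order $n$ to another one, and it takes extremals to extremals. So (a) implies (b), and for the converse we may assume that the two equations coincide. By~\eqref{Fm}, the ratio $\alpha=\bar f_{nn}/f_{nn}$ satisfies $\alpha'=0$ on $\E$. It has order $\le n<m$, so it is constant. The Euler--Lagrange expression of $\bar f-\alpha f$ therefore vanishes, and $\bar f-\alpha f$ is a total derivative.

If (a) holds, then $\mu$ in~\eqref{equiv} has order $\le n-1$, and the map
\begin{equation}\label{lift}
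(j,z)\mapsto(\Phi(j),\ \alpha z+\mu(j)),\qquad j\in J^n,
\end{equation}
is an equivalence of the distributions.

For the converse, let $Y$ be an infinitesimal symmetry of $D$ lying in $D^3$. Then $\theta_0(Y)=0$, because $n\ge3$. If $i<n$ and $\theta_i(Y)=0$, then $[X,Y]\in D$ gives $(\mathcal L_X\theta_i)(Y)=0$. Hence $\theta_1,\dots,\theta_{n-1},dy_n$ vanish on $Y$, so that $Y=bX+c\,\dd z$. Next, $b=\theta_{n-1}([\dd{y_n},Y])=0$. Finally $c$ is constant along $D$, and hence constant.

Any equivalence of distributions thus preserves $\dd z$ up to a constant factor, and so has the form~\eqref{lift}. The map $\Phi$ preserves the Cartan distribution of $J^n$, so it is a prolonged contact transformation by B\"acklund's theorem. Both $\alpha\,dz+d\mu-\Phi^*\bar L$ and $\alpha(dz-L)$ annihilate $D$. Their difference is therefore a contact form, which is~\eqref{equiv}.
\end{proof}

\section{Linearization: Jacobi operators and Jacobi curves}\label{lin}

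\subsection{Symmetric powers}
For a function $q$ put $c_i=i(m+1-i)$ and
\[
B_0=1,\qquad B_1=\partial,\qquad B_{i+1}=\partial B_i-c_i\,q\,B_{i-1},\qquad S_q=B_{m+1}.
\]
If $\phi''=q\phi$, induction gives $B_i(\phi^m)=m(m-1)\cdots(m-i+1)\,\phi^{m-i}(\phi')^i$. So $\ker S_q$ is spanned by the powers $\phi^m$. If $\phi,\psi$ are independent solutions, the products $\phi^{m-k}\psi^k$, $0\le k\le m$, form a basis of it. The recursion also gives
\begin{equation}\label{Sq}
S_q=\partial^{m+1}-\sum_{i=1}^mc_i\,\partial^{m-i}q\,\partial^{i-1}+\cdots,
\end{equation}
where each omitted product contains at most $m-3$ factors $\partial$. Put $C=c_1+\dots+c_m$.

\begin{lem}\label{sym}
An operator $P=\partial^{m+1}+p\,\partial^{m-1}+\cdots$ is flat if and only if $P=S_q$ with $q=-p/C$.
\end{lem}

\begin{proof}
The operator $S_q$ is flat: take $\lambda=\phi^m$ and $t=\psi/\phi$. Conversely, let $\ker P=\lambda\cdot\langle1,\dots,t^m\rangle$. The Wronskian of this basis is a constant multiple of $\lambda^{m+1}(t')^{m(m+1)/2}$. It is constant because $P$ has no term in $\partial^m$. So we may take $\lambda=\phi^m$ with $\phi=|t'|^{-1/2}$. The functions $\phi$ and $t\phi$ have constant Wronskian, so they solve one equation $\phi''=q\phi$. Then $P$ and $S_q$ have the same kernel and are equal. The value of $q$ follows from~\eqref{Sq}.
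\end{proof}

We also need to know how $S_q$ varies with $q$. By~\eqref{Sq},
\begin{equation}\label{Sdot}
\dot S(\sigma,u):=\frac{d}{d\varepsilon}\Big|_{0}S_{q+\varepsilon\sigma}\,u
=-\sum_{i=1}^mc_i\,\partial^{m-i}\bigl(\sigma\,u^{(i-1)}\bigr)+\cdots,
\end{equation}
where in each omitted term $\sigma$ and $u$ together carry at most $m-3$ derivatives. Put
\[
K\tau=-\tfrac12\tau'''+2q\tau'+q'\tau,\qquad \tau*u=\tau u'-\tfrac m2\,\tau'u,
\]
\[
Q=\begin{pmatrix}0&1\\ q&0\end{pmatrix},\qquad
M(\tau)=\begin{pmatrix}-\frac12\tau'&\tau\\ q\tau-\frac12\tau''&\frac12\tau'\end{pmatrix}.
\]
Let $N$ be a traceless $2\times 2$ matrix with upper right entry $\tau$. Multiplying out shows that the first row of $N'-[Q,N]$ vanishes exactly when $N=M(\tau)$, and that
\begin{equation}\label{lax}
M(\tau)'-[Q,M(\tau)]=\begin{pmatrix}0&0\\ K\tau&0\end{pmatrix}.
\end{equation}

\begin{lem}\label{var}
If $S_qu=0$, then $S_q(\tau*u)=-\dot S(K\tau,u)$ for every function $\tau$.
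\end{lem}

\begin{proof}
By linearity we may take $u=\phi^m$, where $v=(\phi,\phi')^{\mathsf T}$ solves $v'=Qv$. By~\eqref{lax}, the vector $v+\varepsilon M(\tau)v$ solves the same system with $q+\varepsilon K\tau$ in place of $q$, modulo $\varepsilon^2$. The $m$-th power of its first component is $u+\varepsilon\,\tau*u$. Hence $S_{q+\varepsilon K\tau}(u+\varepsilon\,\tau*u)\equiv0$ modulo $\varepsilon^2$.
\end{proof}

\subsection{The Jacobi operator}
Changing the sign of $f$ if necessary, assume $f_{nn}>0$. Put
\[
a=\sqrt{f_{nn}},\qquad r=a'/a,\qquad P=a^{-1}\ell\,a^{-1}.
\]
The term $i=j=n$ of~\eqref{jac} contributes $(\partial+r)^n(\partial-r)^n$ to $P$. The two terms with $i+j=2n-1$ add up to $\partial^{n-1}f_{n,n-1}'\partial^{n-1}$. Therefore $P=\partial^{m+1}+p\,\partial^{m-1}+\cdots$, with
\begin{equation}\label{p}
p=-n^2r'-nr^2+a^{-2}\bigl(f_{n,n-1}'+2f_{n,n-2}-f_{n-1,n-1}\bigr).
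\end{equation}
From now on $q=-p/C$, a function on $\E$. By Lemma~\ref{sym},
\begin{equation}\label{crit}
L\text{ is flat}\iff P=S_q\ \text{ on }\E .
\end{equation}

The coefficients of $P$ and $S_q$ are universal polynomials in $y_1,\dots,y_m$, in $1/f_{nn}$ and in the partial derivatives of $f$. This has two consequences. Flatness on an open subset of $\E$ extends to all values of $y_{n+1},\dots,y_m$. And a nondegenerate $C^\infty$ limit of flat Lagrangians is flat.

\subsection{Jacobi curves}
We recall the definition from~\cite{zel,dz2}. On $\mathcal N=\mathbb P(D^2)^\perp\setminus\mathbb P(D^3)^\perp$ the Liouville form defines a field of hyperplanes $\Delta$. It has a characteristic line field $\mathcal C$, whose integral curves are the abnormal extremals of $D$. Let $\mathcal J\subset\Delta$ consist of the vectors that project into $D$. Along an abnormal extremal, the flow of $\mathcal C$ identifies the spaces $\Delta/\mathcal C$ with one space of dimension $2n$. In it $\mathcal J/\mathcal C$ traces a curve of $n$-dimensional subspaces, the \emph{Jacobi curve}.

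One considers only the open part of $\mathcal N$ where these subspaces are the $(n-1)$-st osculating spaces of a nondegenerate projective curve, which is then unique. The Wilczynski invariants of that curve are the generalized Wilczynski invariants of $D$. The Jacobi curve is \emph{flat} if they vanish. The next statement appears in~\cite{dz}; it is the usual passage to Ostrogradsky's momenta.

\begin{prop}\label{jacobi}
All Jacobi curves of $D$ are flat if and only if $L$ is flat.
\end{prop}

\begin{proof}
By continuity it suffices to consider the dense open subset of $\mathcal N$ where the coefficient of $dz$ is nonzero. Its points are the covectors
\[
\vartheta=f\,dx-dz+\sum_{i=0}^{n-1}\xi_i\theta_i,\qquad \xi_{n-1}=f_n,
\]
and $\Delta=\ker\vartheta$. Putting $\xi_{-1}=0$, we have
\[
d\vartheta=\sum_{i=0}^{n-1}\bigl(d\xi_i-(f_i-\xi_{i-1})\,dx\bigr)\wedge\theta_i .
\]
So $\mathcal C$ is given by $\theta_i=0$ and $\xi_i'=f_i-\xi_{i-1}$ for $0\le i<n$, and by $z'=f$. Eliminating the $\xi_i$ gives the Euler--Lagrange equation, and $\xi_{n-1-k}=(-1)^kf_{nn}y_{n+k}+(\text{lower order})$ for $1\le k<n$. This identifies our open set with $\E\times\R$.

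Projection along $\dd z$ takes $\Delta$ isomorphically to $T\E$. It takes $\mathcal C$ to $\langle\partial\rangle$, and $\mathcal J$ to the common kernel of $\theta_0,\dots,\theta_{n-1}$. Thus $\Delta/\mathcal C$ becomes $\ker\ell$, and the Jacobi curve assigns to $x$ the solutions that vanish to order at least $n$ at $x$. These are the $(n-1)$-st osculating spaces of the curve formed by the solutions vanishing to order $m$ at $x$. The latter is dual to the curve of Subsection~\ref{curves}. A curve is rational normal exactly when its dual is.
\end{proof}

\section{Flat Lagrangians}\label{flat}

We can now state the main result in full.

\begin{thm}[Doubrov--Zelenko]\label{main}
Let $L=f\,dx$ be a Lagrangian of order $n\ge3$ with $f_{nn}\ne0$. Let $\E$ be its Euler--Lagrange equation and $D$ its distribution. Locally, the following are equivalent:
\begin{enumerate}
\item the generalized Wilczynski invariants $W_4,W_6,\dots,W_{2n}$ of $\E$ vanish;
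\item all linearizations of $\E$ define rational normal curves;
\item all Jacobi curves of $D$ are flat, that is, the generalized Wilczynski invariants of $D$ vanish;
\item $\E$ is contact equivalent to $y^{(2n)}=0$;
\item $L$ is equivalent to $(y^{(n)})^2\,dx$;
\item $D$ is equivalent to the distribution of $z'=(y^{(n)})^2$.
\end{enumerate}
\end{thm}

Each of (1)--(3) says that $L$ is flat, by Subsection~\ref{curves} and Proposition~\ref{jacobi}. Conditions (4)--(6) are equivalent by Theorem~\ref{corr}, and (4) implies (2) by contact invariance. It remains to show that a flat Lagrangian satisfies (4). This is done in Propositions~\ref{quad} and~\ref{triv}.

\subsection{The dependence on the highest derivative}

\begin{lem}\label{even}
Let $g(x)$ be a positive even function near $x=0$. If the equation $(g\,u^{(n)})^{(n)}=0$ is flat, then $g$ is constant near $0$.
\end{lem}

\begin{proof}
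The solution space $V$ consists of the $u$ for which $gu^{(n)}$ is a polynomial in $x$ of degree $<n$. In particular $1,x,\dots,x^{n-1}\in V$.

By~\eqref{p}, applied to $f=\frac12g(x)y_n^2$, the functions $a$ and $q$ are even. Choose an even solution $\phi$ and an odd solution $\psi$ of $\phi''=q\phi$ with $\phi(0)=\psi'(0)=1$. Then $V=\lambda\cdot\langle1,\dots,t^m\rangle$, where $\lambda=\phi^m/a$ is even and $t=\psi/\phi$ is odd. Since $1\in V$,
\[
V=R(t)^{-1}\langle1,t,\dots,t^m\rangle
\]
for an even polynomial $R$ with $R(0)\ne0$ and $\deg R\le2n-2$.

Since $x\in V$, it is a rational function of $t$, of some degree $d$. Since $x^{n-1}\in V$, we have $d(n-1)\le2n-1$, so $d\le2$. As $x$ is odd in $t$ and $t'(0)=1$, it follows that
\[
x=\frac{t}{1+ct^2}\qquad\text{for some }c\in\R .
\]

Regard the elements of $V\otimes\mathbb C$ and their $x$-derivatives as rational functions on the Riemann sphere of $t$. Take a point where $x$ is finite and is a local coordinate, and let $e\ge0$ be the largest order of a pole of an element of $V\otimes\mathbb C$ there. We claim that
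\begin{equation}\label{gap}
e=0\quad\text{or}\quad e\ge n .
\end{equation}
Indeed, each of the orders of vanishing $-e,\dots,m-e$ occurs. If $0<e<n$, there are an element $u$ with a pole of order $e$ and an element $v$ with a zero of order exactly $n$. Then $u^{(n)}/v^{(n)}$ has a pole of order $e+n$. This is impossible, since it is a ratio of polynomials in $x$ of degree $<n$.

Suppose $c\ne0$. From $x^{n-1}\in V$ we see that $(1+ct^2)^{n-1}$ divides $R$, so $\deg R=2n-2$. At $t=\infty$ the function $x$ is a local coordinate and $e=m-\deg R=1$. This contradicts~\eqref{gap}.

So $x=t$. Now~\eqref{gap} says that every root of $R$ has multiplicity at least $n$. The roots come in pairs $\pm t_0$ and $\deg R<2n$, so $R$ is constant. Hence $x^n,x^m\in V$. Then $g$ and $gx^{n-1}$ are both polynomials of degree $<n$, and $g$ is constant.
\end{proof}

\begin{prop}\label{quad}
If $L$ is flat, then $f_{nnn}=0$.
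\end{prop}

\begin{proof}
Fix a point of $J^n$. Translating $x$ and subtracting from $y$ a polynomial of degree $<n$, we may assume that it is $(0,\dots,0,b)$. For $\varepsilon>0$, the substitution $(x,y)\mapsto(\varepsilon x,\varepsilon^ny)$ and division by $\varepsilon$ turn $L$ into the flat Lagrangian
\[
f(\varepsilon x,\varepsilon^ny_0,\dots,\varepsilon y_{n-1},y_n)\,dx .
\]
Its limit $h(y_n)\,dx$ as $\varepsilon\to0$, where $h(y_n)=f(0,\dots,0,y_n)$, is therefore flat.

The extremals of $h\,dx$ are the functions $y$ for which $h_n(y^{(n)}(x))$ is a polynomial of degree $<n$. As $n\ge3$, there is an extremal near $x=0$ with
\[
h_n(y^{(n)}(x))=h_n(b)+x^2,\qquad y^{(n)}(0)=b .
\]
Its Jacobi equation is $(g\,u^{(n)})^{(n)}=0$, where $g(x)=h_{nn}(y^{(n)}(x))$ is even. By Lemma~\ref{even}, $0=g''(0)=2h_{nnn}(b)/h_{nn}(b)$.
\end{proof}

\subsection{Weights of vertical forms}
A form on $\E$ is \emph{vertical} if it lies in the algebra generated over functions by $\theta_0,\dots,\theta_m$. On forms, a prime denotes the Lie derivative along $\partial$. In coordinates consisting of $x$ and $m+1$ first integrals, the vertical forms are those not involving $dx$, and the prime differentiates their coefficients in $x$. On vertical forms $d=dx\wedge\partial+d_V$, where $d_V$ is the differential at fixed $x$. The operators $d_V$ and $\partial$ commute, and $\theta_i=d_Vy_i$.

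Give $\theta_i$ the weight $i$ and $\theta_i\wedge\theta_j$ the weight $i+j$. The \emph{weight} of a vertical form is the largest weight of its nonzero terms. We have $\theta_i'=\theta_{i+1}$ for $i<m$, while $\theta_m'=d_VF$ has weight $\le m$. So differentiation raises weights by at most one.

\begin{lem}\label{weight}
Let $\Omega$ be a nonzero vertical $2$-form of weight $w$. If $2w+k\le2m$, then $\Omega^{(k)}$ has weight exactly $w+k$.
\end{lem}

\begin{proof}
Work at a point where the part of $\Omega$ of weight $w$ is nonzero. Encode this part by a polynomial $H(\xi,\eta)$, replacing $\theta_i\wedge\theta_j$ with $\xi^i\eta^j-\xi^j\eta^i$. The part of $\Omega^{(k)}$ of weight $w+k$ is then encoded by $(\xi+\eta)^kH$, with the monomials divisible by $\xi^{m+1}$ or $\eta^{m+1}$ deleted. At most $2\max(0,w+k-m)\le k$ monomials are deleted.

But $(\xi+\eta)^kH$ has more than $k$ monomials. Otherwise put $\eta=1$ and evaluate $(\xi\,d/d\xi)^j$ of this polynomial at $\xi=-1$, for $0\le j<k$. The resulting Vandermonde system forces all its coefficients to vanish.
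\end{proof}

\subsection{The trivializing transformation}

\begin{prop}\label{triv}
If $L$ is flat, then $\E$ is contact equivalent to $y^{(2n)}=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{quad} the function $a$ has order $\le n-1$. By~\eqref{p}, $q$ then has order $\le n+1$. Put $\theta=a\theta_0$. Since $\ell\theta_0=0$, criterion~\eqref{crit} gives
\begin{equation}\label{Stheta}
S_q\theta=0 .
\end{equation}
We extend $K$ and $M$ to forms, and we extend $*$ and $\dot S$ to pairs of vertical $1$-forms by means of the wedge product. Lemma~\ref{var} remains valid, as one sees by expanding in the differentials of first integrals.

\smallskip
\emph{Step 1. There is a vertical $1$-form $\tau$ with}
\begin{equation}\label{structure}
d_V\theta=\tau*\theta,\qquad d_Vq=K\tau .
\end{equation}
The form $d_Vq$ has weight $\le n+1\le m$. For $i\le m-3$, the leading term of $K(b\,\theta_i)$ is $-\frac12b\,\theta_{i+3}$. Removing leading terms one at a time, we can write
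\[
d_Vq=K\tau+\sigma,
\]
where $\tau$ has weight $\le n-2$ and $\sigma$ has weight $\le2$. The form $T=d_V\theta-\tau*\theta$ then has weight $\le n-1$. Applying $d_V$ to~\eqref{Stheta} gives $S_q(d_V\theta)=-\dot S(d_Vq,\theta)$. With Lemma~\ref{var}, this yields
\begin{equation}\label{key}
S_qT=-\dot S(\sigma,\theta).
\end{equation}
By~\eqref{Sdot} the right side has weight $\le m+1$. Suppose that $T\ne0$ has weight $w$. Then $w\ge1$ and $2w+(m+1)\le2m$. By Lemma~\ref{weight} the left side has weight $w+m+1>m+1$, a contradiction. Hence $T=0$, and $\dot S(\sigma,\theta)=0$.

Suppose that $\sigma\ne0$ has leading term $b\,\theta_k$. By~\eqref{Sdot}, the terms of weight $m-1+k$ in $\dot S(\sigma,\theta)$ are those of
\[
-ab\sum_{i=1}^mc_i\,\partial^{m-i}(\theta_k\wedge\theta_{i-1}).
\]
For $k=0,1,2$ the sum contains, respectively, the nonzero term
\[
(c_1-C)\,\theta_{m-1}\wedge\theta_0,\qquad
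c_1\,\theta_m\wedge\theta_0,\qquad
\bigl((m-1)c_1+c_2\bigr)\,\theta_m\wedge\theta_1 .
\]
This is again a contradiction. So $\sigma=0$, and~\eqref{structure} is proved.

\smallskip
\emph{Step 2. The system $dv=Av$, with $A=M(dx+\tau)$, is completely integrable.}
The first equation in~\eqref{structure} reads
\[
d_Va\wedge\theta_0=\tau\wedge(a\theta_1+a'\theta_0)-\tfrac m2\,a\,\tau'\wedge\theta_0 .
\]
Wedging with $\theta_0$ shows that $\tau=\beta\theta_1+\gamma\theta_0$. Comparing coefficients gives
\[
a_i=0\ \ (i\ge3),\qquad a_2=-\tfrac m2\,a\beta,\qquad
a_1=a'\beta-\tfrac m2\,a\beta'-\bigl(1+\tfrac m2\bigr)a\gamma .
\]
So $a$ and $\beta$ have order $\le2$, and $\gamma$ has order $\le3$. It follows that
\[
\Omega=d_V\tau-\tau\wedge\tau'
\]
has weight $\le3$.

The second equation in~\eqref{structure} says that $K(dx+\tau)=dq$. By~\eqref{lax}, this means $A'=[Q,A]+dQ$. Hence the curvature $N=dA-A\wedge A$ satisfies $N'=[Q,N]$. It is traceless, and its upper right entry is $d\tau-(dx+\tau)\wedge\tau'=\Omega$. By~\eqref{lax} and the sentence containing it, $N=M(\Omega)$ and $K\Omega=0$. Since $2\cdot3+3\le2m$, Lemma~\ref{weight} gives $\Omega=0$. Thus $N=0$.

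\smallskip
\emph{Step 3. The new coordinates.}
By the Frobenius theorem the system of Step~2 has two independent solutions. Let $\phi\ne0$ and $\psi$ be their first components. Both satisfy
\[
\phi''=q\phi,\qquad d_V\phi=\tau\phi'-\tfrac12\tau'\phi .
\]
The functions $u_k=\phi^{m-k}\psi^k$ therefore satisfy $d_Vu_k=\tau*u_k$, and they form a basis of $\ker S_q$ along each solution of $\E$. By~\eqref{Stheta},
\[
\theta=\sum_{k=0}^mu_k\alpha_k
\]
for vertical $1$-forms $\alpha_k$ with $\alpha_k'=0$. These forms are independent, because $\theta,\theta',\dots,\theta^{(m)}$ are. Now $d_V\theta=\tau*\theta+\sum u_k\,d\alpha_k$, so~\eqref{structure} gives $\sum u_k\,d\alpha_k=0$. As $(d\alpha_k)'=0$, each $d\alpha_k$ vanishes. Hence $\alpha_k=ds_k$ for independent first integrals $s_0,\dots,s_m$.

Put $t=\psi/\phi$, so that $t'\ne0$. In the coordinates $(t,s_0,\dots,s_m)$ on $\E$ define
\[
Y_0=\sum_{k=0}^ms_kt^k,\qquad Y_i=\frac{\partial^iY_0}{\partial t^i}.
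\]
The map $(t,Y_0,\dots,Y_m)$ is a local diffeomorphism from $\E$ to the equation $Y^{(m+1)}=0$. It takes solutions to solutions, and
\[
dY_0-Y_1\,dt=\sum_kt^k\,ds_k=\phi^{-m}a\,\theta_0 .
\]
So it preserves the kernel of the contact form, and also the Cauchy characteristics of this kernel, which are the fibres over $J^1$. It therefore descends to a contact transformation of $J^1$, and this transformation takes $\E$ to the trivial equation.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rem}
A reader who accepts Doubrov's criterion~\cite{dou} can stop after Proposition~\ref{quad}. The criterion says that an equation of order $m+1\ge 6$ with flat linearizations is trivializable exactly when $F_{mm}=F_{m,m-1}=0$ and, for $m\ge6$, also $F_{m-1,m-1}=0$. If $f_{nnn}=0$, then $F_m=-2nr$ has order $\le n$, and $F_{m-1}=-\binom{2n}2(r'+r^2)-p$ has order $\le n+1$. The conditions follow at once.
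\end{rem}

\begin{rem}
The computations of~\cite{dz} give further information, which is not part of Theorem~\ref{main} and which we do not recover. For $n=3,4$ they express a power of $f_{nnn}/f_{nn}$ through derivatives of the single invariant $W_4$.
\end{rem}

\begin{rem}
For $n=2$ the extremal used in Proposition~\ref{quad} does not exist, since $h_n(y^{(n)})$ must then be linear in $x$. The proposition itself fails in this case: as observed in~\cite{dz}, the Lagrangian $(y'')^{1/3}\,dx$ is flat, although its Euler--Lagrange equation is not trivializable.
\end{rem}

\end{document}
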